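# Spin textures of an imbalanced magnetic dipolar Fermi gas beyond the Hartree–Fock approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the spin-dependent self-energy of a spin-½ Fermi gas with magnetic dipolar and contact interactions through second order in both couplings. The spin structure is obtained for any polarization. On the Fermi surface we evaluate it in closed form for the weakly polarized gas and for the saturated gas. At weak polarization the second-order dipolar correction to the momentum-space spin texture is almost nine times its Hartree–Fock value, and the intrinsic magnetic moment of a quasiparticle is quenched. In the saturated gas the texture acquires an $\ell=4$ harmonic, so the two-term form of the self-energy proposed by Fregoso and Fradkin does not extend beyond linear response. At every polarization the texture has a $k^{-6}$ tail outside the Fermi surface, whose coefficient we determine.

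## I. Introduction

Dipolar forces deform the Fermi surface of a polarized gas [2], as observed in erbium [3]. When the dipoles are dynamical spins, they also exchange angular momentum between spin and orbital motion. Fregoso and Fradkin [1] showed, to first order in the interaction, that the quasiparticles of a magnetized gas then feel a momentum-dependent field. For magnetization along $\hat{\mathbf z}$ this field is proportional to

$$
\mathbf d(\hat{\mathbf k})=3\hat{\mathbf k}\,\hat k_z-\hat{\mathbf z}. \tag{1.1}
$$

Li and Wu [4] and Sogo *et al.* [5] developed the corresponding Landau theory at the Hartree–Fock level.

Correlations have been included for dipoles of fixed orientation, where there is no texture. Liu and Yin [6] computed the second-order energy, and Krieg *et al.* [7] computed the second-order self-energy by Monte Carlo integration. The nuclear tensor force poses a closely related problem. There the general form of the quasiparticle moment is known [8], as is its quenching by tensor correlations [9]. Second-order noncentral Landau parameters have been evaluated numerically [10], and the second-order energy for massless pion exchange is known in closed form [11]. We are not aware of a calculation of the dipolar spin texture beyond Hartree–Fock theory.

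Here we obtain the complete second order. The couplings are

$$
\kappa=\frac{4\mu^2mk_F}{3\pi\hbar^2},\qquad \eta=\frac{2k_Fa_s}{\pi}, \tag{1.2}
$$

where $\mu$ is the magnetic moment and $a_s$ is the scattering length. At weak polarization $\kappa=2\pi\lambda$, with $\lambda=n\mu^2/\epsilon_F$ the parameter of Ref. [1]. In that regime we find that the spins on the Fermi surface point along $\pm(\hat{\mathbf z}+r\mathbf d)$, with

$$
\boxed{\,r=\frac{\kappa}{4}+\frac{13-16\ln2}{20}\,\eta\kappa-\frac{81+10\pi^2-72\ln2}{240}\,\kappa^2\,} \tag{1.3}
$$

up to terms of third order. The first term is the result of Ref. [1]. The other two exhaust the corrections of order $k_F^2$. At order $k_F^3$ the $p$-wave scattering volumes enter, so the answer begins to depend on further details of the short-range potential.

The calculation has a simple geometrical basis. A virtual collision defines a plane, spanned by its direct and exchange momentum transfers. The antisymmetrized dipolar amplitude acts only on the two triplet states whose Cartesian axes lie in that plane. As a result, its linear response to a magnetic field points along the normal to the plane. Each plane cuts the Fermi sphere in a circle, and all such circles are equivalent after rescaling. This fixes the ratio of tensor to scalar contributions and reduces the six-dimensional integrals to trigonometric ones.

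Section II derives the self-energy, Sec. III the magnetic moment, and Sec. IV the texture. Section V discusses the results and their limits. The integrals are evaluated in Appendices A–C and compared with published values in Appendix D.

## II. Structure of the self-energy at second order

We consider the uniform normal state at zero temperature. The single-particle energies are $\xi_{\mathbf k\sigma}=k^2/2m-\bar\mu-h\sigma$, with $\sigma=\pm1$, and the pair interaction is

$$
U(\mathbf q)=g+v\left[3(\boldsymbol\sigma^{(1)}\!\cdot\hat{\mathbf q})(\boldsymbol\sigma^{(2)}\!\cdot\hat{\mathbf q})-\boldsymbol\sigma^{(1)}\!\cdot\boldsymbol\sigma^{(2)}\right],\qquad v=\frac{4\pi\mu^2}{3}. \tag{2.1}
$$

As in Ref. [1], the dipolar Hartree term is set to zero. We use units $\hbar=m=k_F=1$, in which $v=\pi^2\kappa$ and $g=2\pi^2\eta$.

Write the density matrix as $\bar n+\mathbf s\cdot\boldsymbol\sigma$ and the self-energy as $\Sigma_0+\boldsymbol\Sigma\cdot\boldsymbol\sigma$. Through second order, $\boldsymbol\Sigma=\boldsymbol\Sigma^{HF}+\boldsymbol\Sigma^c$. The first term is

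$$
\boldsymbol\Sigma^{HF}(\mathbf k)=-\int\frac{d^3k'}{(2\pi)^3}\left[g+2v(3\hat{\mathbf q}\hat{\mathbf q}-1)\right]\mathbf s(\mathbf k'),\qquad \mathbf q=\mathbf k'-\mathbf k, \tag{2.2}
$$

in which $\mathbf s$ must include its first-order correction.

The second term comes from the direct and exchange skeleton diagrams. Their internal momenta are $\mathbf k_3=\mathbf k+\mathbf q$, $\mathbf k_4=\mathbf k+\mathbf q'$ and $\mathbf k_2=\mathbf k+\mathbf q+\mathbf q'$. Together they give the spin matrix

$$
\Sigma^c=\frac12\sum_{\sigma_2\sigma_3\sigma_4}\int\frac{d^3q\,d^3q'}{(2\pi)^6}\,
\mathrm{tr}_2\!\left[A\,(\Pi_{\sigma_3}\!\otimes\Pi_{\sigma_4})\,A\,(1\otimes\Pi_{\sigma_2})\right]F . \tag{2.3}
$$

Here $A$ is the antisymmetrized interaction, $\Pi_\sigma=(1+\sigma\sigma_z)/2$, and $\mathrm{tr}_2$ is the trace over the second spin. With $n_i=\theta(-\xi_i)$,

$$
F=\frac{\Phi}{D},\qquad \Phi=n_2(1-n_3)(1-n_4)+(1-n_2)n_3n_4,\qquad D=\omega+\xi_2-\xi_3-\xi_4 . \tag{2.4}
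$$

### A. Arbitrary polarization

Let $|0\rangle$ be the singlet and $|j\rangle=\sigma_j^{(1)}|0\rangle$, $j=x,y,z$, the Cartesian triplet states. Put $\mathbf u=\hat{\mathbf q}$ and $\mathbf u'=\hat{\mathbf q}'$. The dipolar part of Eq. (2.1) annihilates the singlet and acts on the triplet as the matrix $v(2-6\mathbf u\mathbf u)$. Hence

$$
A=2g\,|0\rangle\langle0|+\mathcal A,\qquad \mathcal A=6v(\mathbf u'\mathbf u'-\mathbf u\mathbf u). \tag{2.5}
$$

Let $\gamma$ be the angle between $\mathbf u$ and $\mathbf u'$, and $\hat{\mathbf n}$ the normal to their plane. The eigenvalues of $\mathcal A$ are $\pm6v\sin\gamma$ and $0$, and $\hat{\mathbf n}$ is its null vector. Define

$$
\mathbf M=36v^2\sin^2\!\gamma\;\hat{\mathbf n}\,\hat n_z,\qquad \mathbf e=\mathcal A\hat{\mathbf z}.
$$

With $\sigma_0=1$, the elementary partial traces are

$$
\mathrm{tr}_2|i\rangle\langle j|=\tfrac12\sigma_i\sigma_j,\qquad \mathrm{tr}_2\big(|i\rangle\langle j|\sigma_z^{(2)}\big)=-\tfrac12\sigma_i\sigma_z\sigma_j .
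$$

Working in the eigenbasis of $\mathcal A$, we obtain

$$
\begin{aligned}
\mathrm{tr}_2[A^2\sigma_z^{(2)}]&=(\mathbf M-2g^2\hat{\mathbf z})\cdot\boldsymbol\sigma,\\
\mathrm{tr}_2[A\sigma_z^{(1)}A]&=(-\mathbf M+2g\mathbf e)\cdot\boldsymbol\sigma,\\
\mathrm{tr}_2[A\sigma_z^{(2)}A]&=(-\mathbf M-2g\mathbf e)\cdot\boldsymbol\sigma,\\
\mathrm{tr}_2[A\sigma_z^{(1)}\sigma_z^{(2)}A\sigma_z^{(2)}]&=(\mathbf M+2e_z\mathbf e-|\mathbf e|^2\hat{\mathbf z}+2g^2\hat{\mathbf z})\cdot\boldsymbol\sigma .
\end{aligned} \tag{2.6}
$$

Traces with an even number of factors $\sigma_z$ are proportional to the unit matrix. In particular, $\mathrm{tr}_2A^2=36v^2\sin^2\gamma+2g^2$.

Let $F_i=\frac18\sum\sigma_iF$ and $F_{234}=\frac18\sum\sigma_2\sigma_3\sigma_4F$, with sums over the three internal spins. For any polarization, momentum and frequency,

$$
\begin{aligned}
\boldsymbol\Sigma^c=\frac12\int\frac{d^3q\,d^3q'}{(2\pi)^6}\Big\{&\mathbf M\,(F_2-F_3-F_4+F_{234})+(2e_z\mathbf e-|\mathbf e|^2\hat{\mathbf z})F_{234}\\
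&+2g\,\mathbf e\,(F_3-F_4)-2g^2\hat{\mathbf z}\,(F_2-F_{234})\Big\}.
\end{aligned} \tag{2.7}
$$

Only the $g^2$ term diverges at large momenta. The usual renormalization of $g$ to $4\pi a_s$ removes this divergence.

### B. Weak polarization

To linear order in $h$, the effective field at $k=k_F$ and $\omega=0$ has the form

$$
h\hat{\mathbf z}-\boldsymbol\Sigma=h\,(b_0\hat{\mathbf z}+b_2\mathbf d). \tag{2.8}
$$

In this order $F_{234}$ drops out and $F_i=h\,\partial_iF$. Here $\partial_i$ is the derivative with respect to the chemical potential of line $i$, taken at $h=0$, where $D=\mathbf q\cdot\mathbf q'$. The derivatives are

$$
\partial_2F=\frac{\delta(\xi_2)(1-n_3-n_4)}{D}+\frac{\Phi}{D^2},\qquad
\partial_3F=\frac{\delta(\xi_3)(n_4-n_2)}{D}-\frac{\Phi}{D^2}, \tag{2.9}
$$

and $\partial_4F$ follows from $3\leftrightarrow4$.

We abbreviate $[f]=(16\pi^2)^{-1}\int d^3q\,d^3q'\,f$, and put $x=\hat{\mathbf k}\cdot\mathbf u$ and $y=\hat{\mathbf k}\cdot\mathbf u'$. Appendix B gives

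$$
\begin{aligned}
X_2&=\left[\sin^2\!\gamma\;\delta(\xi_2)(1-n_3-n_4)/D\right]=-\tfrac12-\tfrac23\ln2-\tfrac{\pi^2}{18},\\
X_3&=\left[\sin^2\!\gamma\;\delta(\xi_3)(n_4-n_2)/D\right]=\tfrac1{12}+\tfrac23\ln2,\\
Y&=\left[\sin^2\!\gamma\;\Phi/D^2\right]=\ln2-\tfrac1{12}-\tfrac{\pi^2}{36},\\
T&=\left[(y^2-x^2)\,\delta(\xi_3)(n_4-n_2)/D\right]=\tfrac4{15}\ln2-\tfrac{13}{60}.
\end{aligned} \tag{2.10}
$$

The three surviving terms of Eq. (2.7) are evaluated as follows.

*Dipolar term.* Its scalar integral is

$$
I=X_2-2X_3+3Y=\ln2-\tfrac{11}{12}-\tfrac{5\pi^2}{36}.
$$

Appendix A shows that $\hat{\mathbf n}\hat n_z$ may be replaced by $\frac13(\hat{\mathbf z}-\mathbf d/5)$ in each of its three parts.

*Mixed term.* Since $\mathbf e$ is odd under $3\leftrightarrow4$, the $\Phi/D^2$ parts cancel and the two delta-function parts are equal. The tensor $[(\mathbf u'\mathbf u'-\mathbf u\mathbf u)\delta(\xi_3)(n_4-n_2)/D]$ is traceless and axially symmetric about $\hat{\mathbf k}$. It therefore equals $T(3\hat{\mathbf k}\hat{\mathbf k}-1)/2$.

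*Contact term.* The required integrals are those of the dilute Fermi gas [12]. After renormalization, $[\delta(\xi_2)(1-n_3-n_4)/D]=\frac23(1-\ln2)$ and $[\Phi/D^2]=\ln2$. They are the coefficients of $\eta^2$ in $-F_0^a$ and in $1-Z$, where $F_0^a$ is the Landau parameter and $Z$ the residue.

Collecting these terms,

$$
\frac{\boldsymbol\Sigma^c}{h}=\frac32I\kappa^2\Big(\hat{\mathbf z}-\frac{\mathbf d}{5}\Big)+3T\eta\kappa\,\mathbf d-\frac{2+\ln2}{3}\eta^2\hat{\mathbf z}. \tag{2.11}
$$

The Hartree–Fock terms contribute $1+\eta+\eta^2+\kappa^2/8$ to $b_0$ and $\kappa/4+\eta\kappa/4-\kappa^2/16$ to $b_2$ (Appendix C). Thus

$$
b_0=1+\eta+\frac{5+\ln2}{3}\eta^2+\Big(\frac32+\frac{5\pi^2}{24}-\frac32\ln2\Big)\kappa^2, \tag{2.12}
$$

$$
b_2=\frac\kappa4+\frac{9-8\ln2}{10}\eta\kappa-\frac{81+10\pi^2-72\ln2}{240}\kappa^2 . \tag{2.13}
$$

The ratio $r=b_2/b_0$ is Eq. (1.3). A shape-dependent dipolar Hartree field would only change the uniform part of the molecular field, and it cancels from $r$ to this order.

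### C. Saturated gas

Now let $k_F$ denote the majority Fermi momentum, and take $h\to\infty$ in each order of perturbation theory. The texture is determined by the transverse component $\Sigma_\rho$, along the projection of $\mathbf k$ on the $xy$ plane.

Internal minority lines do not contribute to $\Sigma_\rho$ in this limit, because they put $2h$ or $4h$ into $D$. Since $\mathcal A=O(1/q)$ at large $q$, such purely dipolar terms are $O(h^{-1/2})$. The mixed term has bounded support in momentum and is $O(h^{-1})$. Therefore

$$
\Sigma^c_{\downarrow\uparrow}=\frac12\int\frac{d^3q\,d^3q'}{(2\pi)^6}\,\langle\downarrow\uparrow|A|\uparrow\uparrow\rangle\langle\uparrow\uparrow|A|\uparrow\uparrow\rangle\frac{\Phi}{D}. \tag{2.14}
$$

For two spins along a unit vector $\hat{\mathbf m}$, the expectation value of $A$ is $3v[(\mathbf u\cdot\hat{\mathbf m})^2-(\mathbf u'\cdot\hat{\mathbf m})^2]$. Take $\mathbf k$ in the $xz$ plane, at polar angle $\theta$, and tilt $\hat{\mathbf m}$ from $\hat{\mathbf z}$ toward $\hat{\mathbf x}$. The derivative of the expectation value with respect to the tilt angle is $2\,\mathrm{Re}\langle\downarrow\uparrow|A|\uparrow\uparrow\rangle$. It follows that

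$$
\Sigma^c_\rho=-\frac{9\kappa^2}{32}\frac{d\Gamma}{d\theta},\qquad
\Gamma=\left[(u_z^2-u_z'^2)^2\,\Phi/D\right]=\sum_{\ell=0,2,4}\Gamma_\ell P_\ell(\cos\theta). \tag{2.15}
$$

Appendices A and B give

$$
\Gamma_0=\frac{4S}{15},\qquad \Gamma_2=\frac{16S}{147},\qquad \Gamma_4=\frac{4S}{735}-\frac{8S_4}{21},
$$

$$
S=-\frac{4\pi^2+17+16\ln2}{240},\qquad S_4=\frac{6\ln2-5}{108}. \tag{2.16}
$$

Adding the Hartree–Fock terms of Appendix C, we find at $k=k_F$ and $\omega=0$

$$
\Sigma_\rho=\sin\theta\cos\theta\left\{-\frac\kappa4+\frac{\kappa^2}{64}\sin^2\theta+\frac{9\kappa^2}{32}\Big(3\Gamma_2+\frac52\Gamma_4(7\cos^2\theta-3)\Big)\right\}. \tag{2.17}
$$

Reference [1] proposed that, to all orders, $\boldsymbol\Sigma$ is a combination of $\hat{\mathbf z}$ and $\mathbf d$. If the coefficients depend only on $|\mathbf k|$ and $\omega$, this requires $\Sigma_\rho\propto\sin\theta\cos\theta$. In Eq. (2.17), however, the coefficient of $\sin\theta\cos^3\theta$ is

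$$
-\frac{\kappa^2}{64}(1-315\Gamma_4)\simeq-0.0086\,\kappa^2\ne0 .
$$

The proposed form is exact in linear response, but in the saturated gas it fails at second order.

## III. Magnetic moment of the quasiparticles

At $h=0$ the frequency derivative of Eq. (2.3) gives

$$
Z=1-\eta^2\ln2-\tfrac92Y\kappa^2 . \tag{3.1}
$$

The spin-dependent part of the quasiparticle energy is $-Zh(b_0\hat{\mathbf z}+b_2\mathbf d)\cdot\boldsymbol\sigma$. Reference [1] defines the moment as the field derivative of this energy, with the occupations allowed to follow the field. Writing the moment as

$$
\tilde\mu_{ij}=\tilde\mu_0\delta_{ij}+\tfrac12\tilde\mu_T(3\hat k_i\hat k_j-\delta_{ij}),
$$

we have $\tilde\mu_0=\mu Zb_0$ and $\tilde\mu_T=2\mu Zb_2$. Hence

$$
\begin{aligned}
\frac{\tilde\mu_0}{\mu}&=1+\eta+\frac{5-2\ln2}{3}\eta^2+\Big(\frac{15}{8}+\frac{\pi^2}{3}-6\ln2\Big)\kappa^2,\\
\frac{\tilde\mu_T}{\mu}&=\frac\kappa2+\frac{9-8\ln2}{5}\eta\kappa-\frac{81+10\pi^2-72\ln2}{120}\kappa^2 .
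\end{aligned} \tag{3.2}
$$

Landau theory instead uses the intrinsic moment, defined at fixed quasiparticle occupations [8]. The Hartree–Fock terms and the delta functions in Eq. (2.9) then do not contribute. In Eq. (2.11), $I$ is replaced by $3Y$, the mixed term disappears, and the contact term becomes $-\eta^2\ln2\,\hat{\mathbf z}$. After multiplication by $Z$ the contact contribution cancels, as spin conservation requires. What remains is

$$
\begin{aligned}
\frac{\mu_0^{\rm int}}{\mu}&=1-\Big(9\ln2-\frac34-\frac{\pi^2}{4}\Big)\kappa^2\simeq1-3.02\,\kappa^2,\\
\mu_T^{\rm int}&=\tfrac15\left(\mu-\mu_0^{\rm int}\right).
\end{aligned} \tag{3.3}
$$

The first-order tensor moment of Ref. [1] is thus entirely a molecular-field effect. The moment carried by an individual quasiparticle first changes at second order, where it is reduced and becomes anisotropic.

## IV. One-body density matrix

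The density matrix jumps on the surfaces where $G^{-1}(\mathbf k,0)$ has a null vector. That vector is the spinor of the quasiparticles on the surface.

At weak polarization, Eq. (2.8) gives two surfaces with opposite spins. The tilt $\Theta$ of the majority spin and the splitting $\Delta k$ of the surfaces obey

$$
\tan\Theta=\frac{3r\sin\theta\cos\theta}{1+r(3\cos^2\theta-1)},\qquad
\frac{\Delta k(\theta=0)}{\Delta k(\theta=\pi/2)}=\frac{1+2r}{1-r}. \tag{4.1}
$$

Both are determined through second order by Eq. (1.3).

In the saturated gas, $\Theta=-\Sigma_\rho/h$ to leading order in $1/h$. Here $\Sigma_\rho$ must be evaluated on the deformed surface $k=1+\kappa P_2(\cos\theta)/6$. This adds $-(\kappa^2/16)P_2(\cos\theta)\sin\theta\cos\theta$ to Eq. (2.17), as shown in Appendix C. The result is

$$
\Theta=\frac{\kappa\epsilon_F}{2h}\sin\theta\cos\theta\left\{1+\kappa\left[c_2+c_4(7\cos^2\theta-3)\right]\right\}, \tag{4.2}
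$$

where

$$
\begin{aligned}
c_2&=-\frac{27}{8}\Gamma_2=\frac{3(4\pi^2+17+16\ln2)}{1960}\simeq0.1034,\\
c_4&=\frac{1-45\Gamma_4}{16}=\frac{1973+36\pi^2+8544\ln2}{141120}\simeq0.0585 .
\end{aligned}
$$

Hartree–Fock theory alone would give $c_2=0$ and $c_4=1/16$.

Correlations also carry the texture outside the Fermi surfaces, where it vanishes in Hartree–Fock theory. Let the populations $n_\sigma=k_\sigma^3/6\pi^2$ be arbitrary. For $k^2\gg k_\uparrow^2,h$, the first-order wave function gives the second-order density matrix

$$
n(\mathbf k)\simeq\frac12\int\frac{d^3k_3\,d^3k_4}{(2\pi)^6}\,\frac{\mathrm{tr}_2[A\,(n_3\otimes n_4)A]}{(\mathbf q\cdot\mathbf q')^2}, \tag{4.3}
$$

where $n_i=\mathrm{diag}(n_{i\uparrow},n_{i\downarrow})$. The omitted Zeeman energies correct the spin part below only by a relative amount $h/k^2$. By Eq. (2.6),

$$
\mathbf s\simeq\int\frac{d^3k_3\,d^3k_4}{(2\pi)^6}\,
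\frac{-\frac14\mathbf M\,(n_{3\uparrow}n_{4\uparrow}-n_{3\downarrow}n_{4\downarrow})+\frac12g\,\mathbf e\,(n_{3\uparrow}n_{4\downarrow}-n_{3\downarrow}n_{4\uparrow})}{(\mathbf q\cdot\mathbf q')^2}. \tag{4.4}
$$

At large $k$ we have $\mathbf u\times\mathbf u'\simeq\hat{\mathbf k}\times(\mathbf k_3-\mathbf k_4)/k$. We also expand $\mathbf u\mathbf u$ and $\mathbf u'\mathbf u'$ to second order in $1/k$. Averaging over the directions of $\mathbf k_3$ and $\mathbf k_4$ then gives

$$
\overline{\mathbf M}\simeq12v^2\,\frac{k_3^2+k_4^2}{k^2}\,(\hat{\mathbf z}-\hat{\mathbf k}\hat k_z),\qquad
\overline{\mathbf e}\simeq2v\,\frac{k_3^2-k_4^2}{k^2}\,\mathbf d .
$$

The $1/k$ term of $\mathbf e$ is linear in the components of $\mathbf k_3-\mathbf k_4$ perpendicular to $\mathbf k$. The $1/k$ correction to the denominator involves only parallel components. Their product averages to zero, so the denominator may be replaced by $k^4$. The mean of $k_i^2$ over a Fermi sphere is $3k_\sigma^2/5$. Restoring $m$, we obtain

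$$
\mathbf s(\mathbf k)\simeq\frac{6m^2}{5k^6}\left\{gv\,n_\uparrow n_\downarrow(k_\uparrow^2-k_\downarrow^2)\,\mathbf d-3v^2(n_\uparrow^2k_\uparrow^2-n_\downarrow^2k_\downarrow^2)(\hat{\mathbf z}-\hat{\mathbf k}\hat k_z)\right\}. \tag{4.5}
$$

The familiar $k^{-4}$ contact tail [14] carries no spin. The purely dipolar part of Eq. (4.5) is perpendicular to $\mathbf k$ and opposes the magnetization.

## V. Discussion

Numerically, Eq. (1.3) reads

$$
r=\frac{\pi\lambda}{2}\,(1+0.382\,\eta-13.6\,\lambda+\dots).
$$

Self-consistent Hartree–Fock theory supplies only $-1/16$ of the $\kappa^2$ coefficient $-0.541$. Iterating the mean field therefore misses most of the leading correction. For a moment of $10\mu_B$, the mass of dysprosium and a density of $10^{13}\,\mathrm{cm}^{-3}$, the model has $\lambda\approx0.01$, and the dipolar correction exceeds ten percent. It equals the first-order term at $\lambda\approx0.07$, well below the value $0.3$ used for illustration in Ref. [1].

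Reference [1] also suggested that a ring of zeros of the effective field could cross the Fermi surface at strong coupling. At weak polarization this requires $r=1$. The full Hartree–Fock series gives $r=\kappa/(4+\kappa)<1$ (Appendix C), a consequence of the Landau matrix of Ref. [4]. The leading purely dipolar correlation term lowers $r$ further. Neither result supports the suggestion, although neither decides the strong-coupling problem.

Our results are coefficients of the perturbation series for the uniform normal state, and they say nothing about its convergence or about pairing. At intermediate polarization, Eqs. (2.2) and (2.7) determine the Fermi-surface texture, but we have not evaluated the integrals in closed form. The tail (4.5) has no such restriction. A quantitative description of dysprosium or erbium would also require an extension to their larger hyperfine spin.

## Appendix A: Reduction to the scattering plane

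We use the linear Blaschke–Petkantschin formula [13],

$$
d^3q\,d^3q'=|\mathbf q\times\mathbf q'|\,d^2q\,d^2q'\,d\Omega_{\hat n}.
$$

Here $\hat{\mathbf n}$ ranges over a hemisphere, and $\mathbf q,\mathbf q'$ lie in the plane normal to it. With $w=|\hat{\mathbf n}\cdot\hat{\mathbf k}|$, and an azimuthal average about $\hat{\mathbf k}$ understood,

$$
[f]=\frac1{8\pi}\int_0^1dw\int d^2q\,d^2q'\,|\mathbf q\times\mathbf q'|\,f . \tag{A1}
$$

All four momenta lie in one affine plane. It cuts the Fermi sphere in a circle of radius $R=(1-w^2)^{1/2}$, which passes through $\mathbf k$. Rescale this circle to unit radius. The measure gives $R^6$, and each factor $\delta(\xi_i)$ or $1/D$ gives $R^{-2}$. Also $x=R\cos\varphi$ and $y=R\cos\varphi'$, where $\varphi,\varphi'$ are the angles of $\mathbf u,\mathbf u'$ measured from the projection of $\mathbf k$.

Each planar integral that we need is therefore $R^{2j}$ times its value at $R=1$. The $w$ integral supplies

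$$
m_j=\int_0^1(1-w^2)^j\,dw,\qquad m_1=\tfrac23,\quad m_2=\tfrac8{15},\quad m_4=\tfrac{128}{315}.
$$

For $X_2$, $X_3$ and $Y$ we have $j=1$. The weighted mean of $w^2$ is then $1/5$, so

$$
\hat{\mathbf n}\hat{\mathbf n}\to\tfrac15\hat{\mathbf k}\hat{\mathbf k}+\tfrac25(1-\hat{\mathbf k}\hat{\mathbf k}).
$$

This is the replacement used in Eq. (2.11).

For the saturated gas define

$$
S=[\sin^2\!\gamma\,\Phi/D],\qquad S_4=[\sin^2\!\gamma\cos2(\varphi+\varphi')\,\Phi/D].
$$

Both have $j=2$, for which the weighted mean of $P_2(w)$ is $-2/7$. If $\psi,\psi'$ are the angles of $\mathbf u,\mathbf u'$ from the projection of $\hat{\mathbf z}$ on the plane, then

$$
(u_z^2-u_z'^2)^2=\tfrac12\sin^2\!\gamma\,(1-\hat n_z^2)^2\,\{1-\cos2(\psi+\psi')\}. \tag{A2}
$$

As a function of the direction $\hat{\mathbf z}$, the cosine term is a pure $\ell=4$ harmonic. For the other term,

$$
\tfrac12(1-t^2)^2=\tfrac4{15}-\tfrac8{21}P_2(t)+\tfrac4{35}P_4(t).
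$$

The addition theorem gives $\Gamma_0=4S/15$ and $\Gamma_2=16S/147$. Setting $\hat{\mathbf z}=\hat{\mathbf k}$ in Eq. (A2) gives

$$
\Gamma_0+\Gamma_2+\Gamma_4=\frac{m_4}{2m_2}(S-S_4)=\frac8{21}(S-S_4),
$$

which determines $\Gamma_4$.

We next convert the integrals containing $\Phi$ into integrals with one momentum on the Fermi surface. Let $W$ depend only on directions and be symmetric in $\mathbf u,\mathbf u'$. With $D=\mathbf q\cdot\mathbf q'$, the integral $[W\Phi/D^p]$ is homogeneous of degree $6-2p$ in $(k,k_F)$. At fixed $\mathbf q,\mathbf q'$,

$$
(k\partial_k+k_F\partial_{k_F})\,n_i=(1-\mathbf k\cdot\mathbf k_i)\,\delta(\xi_i).
$$

Euler's theorem then gives

$$
\begin{aligned}
(6-2p)\left[\frac{W\Phi}{D^p}\right]={}&\left[\frac{W(1-\mathbf k\cdot\mathbf k_2)\,\delta(\xi_2)(1-n_3-n_4)}{D^p}\right]\\
&+2\left[\frac{W(1-\mathbf k\cdot\mathbf k_3)\,\delta(\xi_3)(n_4-n_2)}{D^p}\right].
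\end{aligned} \tag{A3}
$$

To handle $D=0$, include in $W$ the cutoff $|\cos\gamma|>\epsilon$, which preserves homogeneity, and let $\epsilon\to0$ at the end. We call the two brackets on the right the particle–particle (pp) and particle–hole (ph) parts.

## Appendix B: Integrals on the Fermi circle

All the final integrals reduce to trigonometric polynomials, powers of $\tau$, and the following integrals over $0<\tau<\pi/2$:

$$
\int\tau\cot\tau=\frac\pi2\ln2,\qquad \int\frac{\tau^2}{\sin^2\tau}=\pi\ln2,
$$

$$
\int\cot\tau\sin2n\tau=\frac\pi2,\qquad \int\tau\sin2n\tau=\frac{(-1)^{n+1}\pi}{4n}.
$$

### 1. Particle–particle part

Place $\mathbf k$ and $\mathbf k_2$ on the unit circle at angles $0$ and $2\alpha$, with $0<\alpha<\pi$. Their chord has length $Q=2\sin\alpha$, and $1-\mathbf k\cdot\mathbf k_2=2\sin^2\alpha$. Let $\beta,\beta'$ be the base angles of the triangle formed by the chord, $\mathbf q$ and $\mathbf q'$. Then $\gamma=\beta+\beta'$ and

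$$
q=\frac{Q\sin\beta'}{\sin\gamma},\qquad q'=\frac{Q\sin\beta}{\sin\gamma},\qquad d^2q=\frac{qq'}{\sin\gamma}\,d\beta\,d\beta' .
$$

The points $\mathbf k_3$ and $\mathbf k_4$ lie on opposite sides of the chord. By the inscribed-angle theorem,

$$
1-n_3-n_4=1-\theta(\alpha-\gamma)-\theta(\pi-\alpha-\gamma).
$$

For $\chi(\alpha)=\chi(\pi-\alpha)$, the integral of $\chi$ against this factor is $2\int_0^\tau\chi(\frac\pi2+t)\,dt$, where $\tau=\gamma-\pi/2$. The choices $\chi=\sin^2\alpha$, $\sin^4\alpha$ and $\sin^4\alpha\cos4\alpha$ give, respectively,

$$
\begin{aligned}
C_1&=\tau+\tfrac12\sin2\tau,\\
C_2&=\tfrac34\tau+\tfrac12\sin2\tau+\tfrac1{16}\sin4\tau,\\
C_3&=\tfrac18\tau+\tfrac14\sin2\tau+\tfrac3{16}\sin4\tau+\tfrac1{12}\sin6\tau+\tfrac1{64}\sin8\tau .
\end{aligned}
$$

Including both sides of the chord, a planar weight $\sin^2\!\gamma\,W_0$ gives

$$
\left[\frac{\sin^2\!\gamma\,W_0\,\delta(\xi_2)(1-n_3-n_4)}{D}\right]
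=\frac{2m_j}{\pi}\int_0^\pi\! d\alpha\,\sin^2\!\alpha\int_0^\pi\! d\gamma\,\frac{1-n_3-n_4}{\cos\gamma}\int_0^\gamma\! d\beta\,W_0\sin\beta\sin\beta' . \tag{B1}
$$

Three $\beta$ integrals occur.

- For $W_0=1$ the integral is $\frac12(\sin\gamma-\gamma\cos\gamma)$. This enters $X_2$, and it enters $S$ with the extra factor $2\sin^2\alpha$.
- For $Y$, Eq. (A3) requires $W_0=Q^2/2D$. The integral is $\gamma\sin^2\gamma/(2\cos\gamma)$.
- For $S_4$, the symmetry $\beta\leftrightarrow\beta'$ reduces $\cos2(\varphi+\varphi')$ to $\cos4\alpha\cos2(\beta-\beta')$. The integral of the last factor is $\sin^3\gamma/6$. The factor $2\sin^2\alpha$ is again present.

Keeping the parts even in $\tau$, we find

$$
\begin{aligned}
X_2&=-\frac4{3\pi}\int_0^{\pi/2}(\cot\tau+\tau)\,C_1\,d\tau=-\frac12-\frac23\ln2-\frac{\pi^2}{18},\\
Y^{pp}&=\frac4{3\pi}\int_0^{\pi/2}\tau\cot^2\!\tau\;C_1\,d\tau=2\ln2-\frac16-\frac{\pi^2}{18},\\
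S^{pp}&=-\frac{32}{15\pi}\int_0^{\pi/2}(\cot\tau+\tau)\,C_2\,d\tau=-\frac45\ln2-\frac{17}{20}-\frac{\pi^2}{15},\\
S_4^{pp}&=-\frac{32}{45\pi}\int_0^{\pi/2}\Big(\cot\tau-\frac12\sin2\tau\Big)C_3\,d\tau=-\frac2{45}\ln2-\frac{17}{108}.
\end{aligned} \tag{B2}
$$

### 2. Particle–hole part

Now place $\mathbf k_3$ at angle $2\alpha$, and let $\gamma$ be the signed angle from $\mathbf u$ to $\mathbf u'$. Then $\varphi=\alpha+\pi/2$ and $\varphi'=\varphi+\gamma$. On the unit circle,

$$
y=-\sin(\alpha+\gamma),\qquad y_3\equiv\mathbf k_3\cdot\mathbf u'=\sin(\alpha-\gamma).
$$

The conditions $n_4=1$ and $n_2=1$ become $q'<-2y$ and $q'<-2y_3$. We integrate over $q'$ and average over $\mathbf u'\to-\mathbf u'$.

For $p=2$ the result is proportional to $|y|-|y_3|$, which is odd in $\gamma$. Hence $Y^{ph}=0$.

For $p=1$ the result is $2\sin\alpha\,|\sin\gamma|\,K$, where $K=(y_3|y_3|-y|y|)/(y_3-y)$. By symmetry we may restrict to $0<\alpha,\gamma<\pi/2$, where

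$$
K=\begin{cases}2\cos\alpha\sin\gamma,&\gamma>\alpha,\\[2pt] \dfrac{\sin^2\alpha\cos^2\gamma+\cos^2\alpha\sin^2\gamma}{\sin\alpha\cos\gamma},&\gamma<\alpha .\end{cases}
$$

For a planar weight $\sin^2\!\gamma\,W_0$, symmetrized in $\gamma$, we obtain

$$
\left[\frac{\sin^2\!\gamma\,W_0\,\delta(\xi_3)(n_4-n_2)}{D}\right]=\frac{4m_j}{\pi}J,\qquad
J=\int_0^{\pi/2}\!d\gamma\int_0^{\pi/2}\!d\alpha\,\sin\alpha\sin^3\!\gamma\;K\,W_0 . \tag{B3}
$$

The even parts of $y^2-x^2$ and $\cos2(\varphi+\varphi')$ are $R^2\sin^2\gamma\cos2\alpha$ and $\cos4\alpha\cos2\gamma$. Also $1-\mathbf k\cdot\mathbf k_3=R^2(1-\cos2\alpha)$. Three weights therefore suffice. Integrating first over $\alpha$ gives the following contributions to $J$.

| | $W_0$ | Region $\gamma>\alpha$ | Region $\gamma<\alpha$ |
|---|---|---|---|
| $J_1$ | $1$ | $5\pi/32$ | $\pi(\frac14\ln2-\frac18)$ |
| $J_2$ | $\cos2\alpha$ | $5\pi/256$ | $\pi(\frac18\ln2-\frac{31}{256})$ |
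| $J_3$ | $2\sin^2\alpha\cos4\alpha\cos2\gamma$ | $13\pi/256$ | $\pi(\frac1{16}\ln2-\frac{11}{192})$ |

Consequently $X_3=8J_1/3\pi$ and $T=32J_2/15\pi$, while

$$
S^{ph}=\frac{32(J_1-J_2)}{15\pi}=\frac4{15}\ln2+\frac{17}{60},\qquad
S_4^{ph}=\frac{32J_3}{15\pi}=\frac2{15}\ln2-\frac1{72}.
$$

Equation (A3) gives $2Y=Y^{pp}$, $4S=S^{pp}+2S^{ph}$ and $4S_4=S_4^{pp}+2S_4^{ph}$. This completes the derivation of Eqs. (2.10) and (2.16).

## Appendix C: Hartree–Fock terms

Let angular brackets denote the average over $\hat{\mathbf k}'$ on the Fermi sphere, and let $\mathbf u$ point along $\hat{\mathbf k}'-\hat{\mathbf k}$. The variable $\zeta=(\mathbf u\cdot\hat{\mathbf k})^2$ is uniformly distributed on $[0,1]$, and $\hat{\mathbf k}\cdot\hat{\mathbf k}'=1-2\zeta$.

*Weak polarization.* An effective field $h\mathbf b$ produces $\mathbf s=h\,\delta(\xi)\mathbf b$. Equation (2.2) becomes

$$
\mathbf b=\hat{\mathbf z}+\eta\langle\mathbf b\rangle+\kappa\langle(3\mathbf u\mathbf u-1)\mathbf b\rangle .
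$$

Using $\langle P_2(\mathbf u\cdot\hat{\mathbf k})\rangle=1/4$ and $\mathbf u(\mathbf u\cdot\hat{\mathbf k}')=(\hat{\mathbf k}'-\hat{\mathbf k})/2$, we find that the last average maps $\hat{\mathbf z}$ to $\mathbf d/4$ and $\mathbf d$ to $\hat{\mathbf z}/2-\mathbf d/4$. Thus

$$
b_0=1+\eta b_0+\frac\kappa2b_2,\qquad b_2=\frac\kappa4(b_0-b_2). \tag{C1}
$$

The dipolar part is equivalent to Eq. (28) of Ref. [4]. The second equation gives $r=\kappa/(4+\kappa)$, and iteration gives the terms quoted in Sec. II B.

*Saturated gas.* At first order $\boldsymbol\Sigma=-f(k)\mathbf d$ [1], with

$$
f(k)=v\int_{k'<k_F}\frac{d^3k'}{(2\pi)^3}\,P_2(\hat{\mathbf k}\cdot\hat{\mathbf q}).
$$

Radial integration in $q$ gives $f(1)=\kappa/12$. Homogeneity gives $f'(1)=3f(1)-\partial f/\partial k_F=\kappa/8$. The Fermi surface is displaced by $\delta k=\kappa P_2(\cos\theta)/6$. Evaluating the first-order term there adds $-3f'(1)\,\delta k\sin\theta\cos\theta$ to $\Sigma_\rho$, as used in Sec. IV.

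The displacement also changes $s_z$ by $\frac12\delta(k'-1)\,\delta k$. The transverse part of $\mathbf s$ is $O(1/h)$ and can be dropped. Equation (2.2) therefore gives

$$
\delta\Sigma_\rho=-\frac{\kappa^2}{12}\langle3u_\rho u_zP_2(\hat k'_z)\rangle .
$$

Apply the addition theorem about $\hat{\mathbf k}$ to $\langle P_2(\mathbf u\cdot\hat{\mathbf m})P_2(\hat k'_z)\rangle$. Here $\hat{\mathbf m}$ lies in the plane of $\hat{\mathbf k}$ and $\hat{\mathbf z}$, at angle $\theta_m$ from $\hat{\mathbf k}$. The terms of azimuthal order 0 and 1 vanish on integration over $\zeta$. The term of order 2 is

$$
\frac98\sin^2\theta_m\sin^2\theta\int_0^1\zeta(1-\zeta)^2\,d\zeta=\frac3{32}\sin^2\theta_m\sin^2\theta .
$$

Applying $-\partial/\partial\theta_m$ at $\theta_m=\theta$ gives $\langle3u_\rho u_zP_2(\hat k_z')\rangle=-\frac3{16}\sin^3\theta\cos\theta$. Hence $\delta\Sigma_\rho=\kappa^2\sin^3\theta\cos\theta/64$.

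## Appendix D: Comparison with the one-component gas

The same integrals govern the diagonal self-energy of the saturated gas, $\Sigma^c_{\uparrow\uparrow}=\frac98\kappa^2\Gamma$. They can therefore be checked against the Monte Carlo integration of Krieg *et al.* [7], whose coupling $u$ equals $\kappa$. The table lists coefficients of $\kappa^2$. The rational constants in the last three rows are Hartree–Fock contributions, which follow from Eqs. (19)–(22) of that paper.

| Quantity | Our expression | Value | Ref. [7], Eqs. (44), (47), (48) |
|---|---|---|---|
| $1-Z$, isotropic part | $3Y/10$ | $0.1007$ | $0.10$ |
| $1-Z$, $P_2$ part | $3Y/35$ | $0.0288$ | $0.029$ |
| Fermi momentum, $P_2$ part | $-\frac1{252}-\frac98\Gamma_2$ | $0.0305$ | $0.031$ |
| Fermi momentum, $P_4$ part | $\frac1{56}-\frac98\Gamma_4$ | $0.0162$ | $0.016$ |
| Fermi velocity, isotropic part | $\frac2{45}+\frac3{10}(4S-X_2-2X_3)$ | $-0.168$ | $-0.17$ |

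All five agree to the published precision. The ratio of the first two entries also tests the factor $1/5$ in Eq. (2.11).
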